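# On quasisymmetry in the quasihyperbolic metric in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A freely quasiconformal mapping between proper subdomains of real Banach spaces is quasisymmetric with respect to the quasihyperbolic metrics. We show that the converse fails, which answers a problem of Väisälä in the negative. The counterexample comes from a domain in $C[0,1]$ whose quasihyperbolic metric is bilipschitz equivalent to the whole space $C[0,1]$. We also show that the converse does hold between Gromov hyperbolic domains.

## 1. Introduction and main results

Volume and the modulus of curve families are not available in an infinite dimensional Banach space. Väisälä's theory of freely quasiconformal (FQC) mappings [12, 13] works instead with the quasihyperbolic metric $k_G$ of Gehring and Palka [4]. One of its basic results relates free quasiconformality to quasisymmetry (QS) in the norm. The definitions are recalled in Section 2.

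**Theorem A** ([12, Theorem 5.10]). *For a homeomorphism $f:G\to G'$ between domains in Banach spaces, the following are quantitatively equivalent:*

1. *$f$ is $\varphi$-FQC;*
2. *$f$ and $f^{-1}$ are $q$-locally $\eta$-QS for some $0<q<1$.*

Both conditions involve a whole family of subdomains. One would like a description that refers only to the metric spaces $(G,k_G)$ and $(G',k_{G'})$, and the natural candidate is quasisymmetry between these two spaces. Every FQC mapping has this property; see [10, 13], and [8] for $\mathbb R^n$. In $\mathbb R^n$ the converse follows from the metric definition of quasiconformality. In Banach spaces the question goes back to Väisälä [13]; see also [10].

**Open Problem 1.** Suppose that a homeomorphism $f:G\to G'$ between proper subdomains of Banach spaces is $\eta$-QS in the quasihyperbolic metric. Is $f$ then $\varphi$-FQC, with $\varphi=\varphi(\eta)$?

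A partial solution is given in [10], where FQC mappings are characterized in several ways through quasisymmetry in the quasihyperbolic metric. Control functions with $\eta(t)\le Mt$ are also studied there.

Quasisymmetry does not notice when a metric is multiplied by a constant. The problem therefore asks whether a quasihyperbolic metric has an intrinsic unit of length. Our first theorem shows that it need not have one.

**Theorem 1.** *There is a domain $G\subsetneq C[0,1]$ such that $(G,k_G)$ is bilipschitz equivalent to $C[0,1]$.*

It follows that the answer to Open Problem 1 is negative, even if no dependence of $\varphi$ on $\eta$ is required.

**Theorem 2.** *Let $G$ be the domain of Theorem 1.*

1. *There is a homeomorphism $f:G\to G$ which is QS in the quasihyperbolic metric but is not FQC. In fact, $f$ is not uniformly continuous in that metric.*
2. *There is $M\ge1$ such that, for every $\varphi$, some homeomorphism of $G$ onto itself is $\eta$-QS in the quasihyperbolic metric with $\eta(t)=Mt$ but is not $\varphi$-FQC.*

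Negative curvature does provide a unit of length.

**Theorem 3.** *Suppose that $G$ and $G'$ are $\delta$-hyperbolic domains in Banach spaces and that a homeomorphism $f:G\to G'$ is $\eta$-QS in the quasihyperbolic metric. Then $f$ is $\varphi$-FQC with $\varphi=\varphi(\eta,\delta)$.*

Theorem 3 applies in particular to uniform domains [14]. We do not decide whether counterexamples exist in Hilbert space.

The proof of Theorem 1 imitates the classical fact that $\mathbb R^n\setminus\mathbb R^k$ is conformally the product of a hyperbolic space and a sphere. We replace the sphere by a Banach space. To identify the resulting spaces with $C[0,1]$ we use the following tool, which we prove in full.

**Proposition 1.** *If $X$ is a nonempty, complete, separable and finitely injective metric space, then $C[0,1]\times X$ is bilipschitz equivalent to $C[0,1]$.*

Its proof uses the back-and-forth method of Urysohn and Katětov [5, 11] and McShane's extension formula [6]. A related absorption phenomenon, for the factor $c_0$, appears in [9]; that construction is not used here.

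Section 2 contains preliminaries. Proposition 1 is proved in Section 3, Theorems 1 and 2 in Section 4, and Theorem 3 in Section 5.

## 2. Preliminaries

### 2.1. Notation

Banach spaces are real and have dimension at least $2$. Norms are written $|\cdot|$, and $t^+=\max\{t,0\}$. We write $X\cong Y$ if the metric spaces $X$ and $Y$ are bilipschitz equivalent. Products carry the maximum metric.

**Theorem B** (Milutin [7]). *If $K$ is an uncountable compact metric space, then $C(K)$ is isomorphic to $C[0,1]$.*

### 2.2. The quasihyperbolic metric

Let $G$ be a proper, open, rectifiably connected subset of a metric space $Z$, and put $d_G(x)=\operatorname{dist}(x,Z\setminus G)$. The *quasihyperbolic distance* $k_G(x,y)$ is the infimum of $\int_\gamma ds/d_G$ over the rectifiable curves $\gamma$ joining $x$ and $y$ in $G$. A bilipschitz homeomorphism of the ambient spaces induces a bilipschitz map in the quasihyperbolic metrics.

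In a Banach space, $k_G(x,y)\le 1/20$ implies $|x-y|\le d_G(x)/10$, and

$$\frac{|y-z|}{2d_G(x)}\le k_G(y,z)\le\frac{2|y-z|}{d_G(x)}\qquad\text{for } y,z\in\overline{\mathbb B}(x,d_G(x)/10).\tag{2.1}$$

Put $(x|y)_w=\frac12\big(k_G(x,w)+k_G(y,w)-k_G(x,y)\big)$. The domain $G$ is *$\delta$-hyperbolic* if $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta$ for all $x,y,z,w\in G$.

### 2.3. QS and FQC mappings

Let $\eta$ and $\varphi$ be homeomorphisms of $[0,\infty)$. An embedding $f$ between metric spaces is *$\eta$-QS* if $d(x,a)\le t\,d(x,b)$ implies $d(fx,fa)\le\eta(t)\,d(fx,fb)$.

A homeomorphism $f:G\to G'$ between proper subdomains of Banach spaces is *$q$-locally $\eta$-QS* if it is $\eta$-QS on every ball $\mathbb B(x,qd_G(x))$. It is *$\varphi$-FQC* if

$$\varphi^{-1}(k_D(x,y))\le k_{fD}(fx,fy)\le\varphi(k_D(x,y))$$

for every subdomain $D\subset G$ and all $x,y\in D$.

### 2.4. Finitely injective spaces and the Urysohn space

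A metric space is *finitely injective* if finitely many closed balls $\overline{\mathbb B}(x_i,r_i)$ with $d(x_i,x_j)\le r_i+r_j$ always have a common point. A complete space of this kind is geodesic. We need the following special case of a theorem of Eppstein.

**Theorem C** ([3, Theorem 1]). *Let $M$ be a complete geodesic space homeomorphic to the plane. Suppose that every point has a neighborhood isometric to a neighborhood of the vertex in a cone formed by gluing cyclically at least four quadrants of $\ell_1^2$. Then $M$ is finitely injective.*

The Urysohn space $\mathbb U$ is complete and separable and has the following property [5, 11]. If $u_1,\dots,u_n\in\mathbb U$ and $d(u_i,u_j)\le\ell_i+\ell_j$ for all $i,j$, then there is $u\in\mathbb U$ with

$$d(u,u_i)=\min_j\big(\ell_j+d(u_j,u_i)\big)\qquad(1\le i\le n).\tag{2.2}$$

**Lemma 1.** *If $X$ is as in Proposition 1, then $\mathbb U\times X\cong\mathbb U$.*

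**Proof.** We construct triples $(u_i,v_i,x_i)\in\mathbb U\times\mathbb U\times X$ such that

$$\max\{d(v_i,v_j),d(x_i,x_j)\}\le d(u_i,u_j)\le 2d(v_i,v_j)+d(x_i,x_j).$$

Suppose that finitely many have been chosen.

If $u$ is prescribed, put $r_i=d(u,u_i)$. Choose $x$ with $d(x,x_i)\le r_i$, and choose $v$ with $d(v,v_i)=\min_j(r_j+d(v_j,v_i))\le r_i$. For a minimizing $j$,

$$r_i\le r_j+2d(v_j,v_i)+d(x_j,x_i)\le 2d(v,v_i)+d(x,x_i).$$

If $(v,x)$ is prescribed, choose $u$ by (2.2) with $\ell_j=2d(v,v_j)+d(x,x_j)$. Then $d(u,u_i)\le\ell_i$, and the lower bounds follow from the triangle inequality.

We alternate the two steps along dense sequences and pass to the completions. ∎

## 3. The proof of Proposition 1

Let $Q=[-1,1]^{\mathbb N}$ and $V=\{x\in C(Q):x(0)=0\}$. Let $V_0$ be the dense subspace of functions that depend on finitely many coordinates. We shall match dense subsets of $V$ and $\mathbb U$, one pair at a time.

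The obstacle is the convexity of the norm. A convex combination of functions is close to every function that is close to all of them, so its partner in $\mathbb U$ has to be placed with future points in mind. The barriers defined below record these constraints in advance. We fix the constants

$$\varepsilon=10^{-20},\qquad A=10^9,\qquad\sigma=1/4000.$$

### 3.1. Nodes and barriers

A *node* consists of a function in $V_0$ and a point of $\mathbb U$. For nodes $a,b$, the symbols $a(t)$ and $|a-b|$ refer to the functions, and $d(a,b)$ refers to the points.

We consider nodes $a_0,\dots,a_N$ with distinct points, where the function of $a_0$ is $0$. We put $S_n=\{a_0,\dots,a_n\}$ and call $a_i$ *older* than $a_j$ if $i<j$. We require that

$$\varepsilon^2d(a,b)\le|a-b|\le d(a,b)\qquad(a,b\in S_N),\tag{3.1}$$

and that each node $z\ne a_0$ is assigned one of two types.

*Type I.* There is a coordinate $t_k$ on which no older node depends such that, with $a$ running over the older nodes,

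$$z(t)=\frac{1+t_k}2\min_a\big(a(t)+d(z,a)\big)+\frac{1-t_k}2\max_a\big(a(t)-d(z,a)\big).\tag{3.2}$$

*Type II.* For each older node $b$ there is an older node $p$, called a *parent of $z$ towards $b$*, with

$$d(z,b)=d(z,p)+d(p,b)\quad\text{and}\quad|z-p|\le\varepsilon\, d(z,p).$$

A *pair on $S_n$* is $(c,\omega)$ with $c\in S_n$ and $\omega:S_n\to\mathbb R$. It is *admissible* if, for some $R\ge0$,

$$\omega\ge\beta_{c,R}:=\max\{2\varepsilon R,\ |c-\cdot|-R,\ \varepsilon^2d(c,\cdot)\}.$$

A pair $(c',\omega')$ *dominates* $(c,\omega)$ if it is admissible and $\omega'\ge\omega+\varepsilon^2d(c,c')$.

A function $\omega$ on $S_n$ is extended to $z=a_{n+1}$ by

$$T\omega(z)=\max_{a\in S_n}\big(\omega(a)-d(z,a)\big)\ \ \text{(type I)},\qquad T\omega(z)=\min_{a\in S_n}\big(\omega(a)+|z-a|\big)\ \ \text{(type II)}.$$

Let $\mathcal B_0$ consist of the pairs that dominate $(a_0,0)$. Let $\mathcal B_{n+1}$ consist of the pairs on $S_{n+1}$ that dominate either $(a_{n+1},|a_{n+1}-\cdot|)$ or $(c,T\omega)$ for some $(c,\omega)\in\mathcal B_n$. The members of these families are called *barriers*. The following facts are immediate by induction.

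- **(B1)** A pair that dominates a barrier is a barrier.
- **(B2)** $(p,|p-\cdot|)\in\mathcal B_n$ for every $p\in S_n$.
- **(B3)** Suppose that $(c,\omega)$ is admissible on $S_N$, that $(c,\omega|_{S_n})\in\mathcal B_n$, and that $\omega(z)\ge T\omega(z)$ for all $z\notin S_n$. Then $(c,\omega|_{S_i})\in\mathcal B_i$ for $n\le i\le N$.

In (B3) and below, $T\omega(z)$ is computed from the nodes older than $z$.

A *signed evaluation* is a functional $\phi(x)=\pm x(t)$ with $t\in Q$. Two pairs $(c,\omega)$ and $(c',\omega')$ are *compatible* if some signed evaluation satisfies

$$\phi(a)+\omega(a)-\phi(a')+\omega'(a')\ge\varepsilon^2d(c,c')\qquad\text{for all nodes }a,a'.$$

This relation is symmetric, and it passes to dominating pairs.

**Basic assumption.** Besides the requirements above, we assume the following.

- **(P1)** Any two members of $\mathcal B_N$ are compatible.
- **(P2)** For $1\le n\le N$, every admissible pair $(a_n,\omega)$ on $S_n$ with $\omega\ge d(a_n,\cdot)-\frac12d(a_n,S_{n-1})$ belongs to $\mathcal B_n$.

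All of this holds for $N=0$. The assumptions are unchanged if all functions and distances are multiplied by the same positive number.

A *descent* is a finite sequence of nodes, each older than the preceding one, in which every step from a node of type II goes to a parent. We write $s$ and $\ell$ for the total $d$-length of the steps from nodes of type I and type II, respectively. For a descent from $a$ to $q$,

$$d(a,q)\le s+\ell,\qquad|a-q|\le s+\varepsilon\ell,\qquad d(q,b)\le d(a,b)+s-\ell,\tag{3.3}$$

where the last inequality holds if all parents are taken towards $b$.

### 3.2. Two auxiliary functions

**Lemma 2.** *For each $m\le N$ there is $h_m:S_N\to\mathbb R$ with the following properties:*

1. *$h_m=0$ on $S_m$, and $|h_m(a)-h_m(b)|\le|a-b|$;*
2. *if $z\notin S_m$ is of type I, then $h_m(z)=\min_a(h_m(a)+d(z,a))$, where $a$ runs over the older nodes;*
3. *$h_m\ge-\varepsilon\,d(p,\cdot)$ for every $p\in S_m$.*

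**Proof.** Let $\tau_k=0$ if some node in $S_m$ depends on $t_k$, and let $\tau_k=1$ otherwise. Put $h_m(a)=a(\tau)$. Then (1) is clear and (2) follows from (3.2). Assertion (3) follows by induction, using (2) at a node of type I and a parent towards $p$ at a node of type II. ∎

**Lemma 3.** *Let $p\in S_m$. Define $\omega=|p-\cdot|+4\varepsilon$ on $S_m$, and successively*

$$\omega(z)=\max\{\beta_{p,2}(z),T\omega(z)\}\qquad(z\in S_N\setminus S_m).$$

*Then $(p,\omega|_{S_i})\in\mathcal B_i$ for $i\ge m$. Moreover, put $\mu(y)=\min\{d(y,S_m),2\}$. For all nodes $y,a$ with $d(y,p)\le6$,*

$$\omega(a)\le5|y-p|+54\varepsilon+\max\{10\varepsilon\,d(y,a),\ d(y,a)-\mu(y)\}.$$

**Proof.** The first assertion follows from (B1)–(B3). By induction we also have $\omega\le|p-\cdot|+4\varepsilon$ everywhere.

Write $h=h_m$. Since $h(y)\le|y-p|$, it suffices to show that $\omega(a)\le\Psi(y,a)$ for all nodes $y,a$, where

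$$\Psi(y,a)=4\varepsilon+|y-p|+4h(y)+5\varepsilon\, d(y,p)+\max\{10\varepsilon\,d(y,a),\ d(y,a)-(1-10\varepsilon)\mu(y)\}.$$

By Lemma 2(3), $4h(y)+5\varepsilon d(y,p)\ge\varepsilon d(y,p)$. Hence $\beta_{p,2}(a)\le\Psi(y,a)$ always, and the desired inequality holds if $y=a$ or if $y,a\in S_m$. In the remaining cases we use induction on the sum of the indices of $y$ and $a$.

Suppose that $a$ is the newer node. If it is of type I, then $T\omega(a)\le\Psi(y,a)$ because $\Psi(y,\cdot)$ is $1$-Lipschitz for $d$. If it is of type II, let $b$ be a parent towards $y$. Then

$$T\omega(a)\le\Psi(y,b)+\varepsilon d(a,b)\le\Psi(y,a).$$

Suppose that $y$ is the newer node. If it is of type I, choose an older $b$ with $h(y)=h(b)+d(y,b)$. Then

$$\Psi(y,a)-\Psi(b,a)\ge(-1+4-5\varepsilon-2)\,d(y,b)\ge0.$$

If it is of type II, let $b$ be a parent towards $a$. Then

$$\Psi(y,a)-\Psi(b,a)\ge(-\varepsilon-4\varepsilon-5\varepsilon+10\varepsilon)\,d(y,b)=0.$$

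In both cases $\omega(a)\le\Psi(b,a)\le\Psi(y,a)$. ∎

### 3.3. A barrier near a prescribed point

Fix $u\in\mathbb U$ different from the points of the nodes. Put $r=d(u,\cdot)$ and $\rho_n=\min_{S_n}r$. We call an index $n$ *good* if $r(a_n)=\rho_n$ and $(a_n,\omega_n)\in\mathcal B_n$, where

$$\omega_n=\max\{A\varepsilon\rho_n+2\varepsilon\,d(a_n,\cdot),\ d(a_n,\cdot)-4\rho_n\}.$$

This pair is always admissible, with $R=4\rho_n$. The index $0$ is good.

If $n$ is good, put

$$\Omega_n=\max\Big\{8\varepsilon\rho_n+2\varepsilon\,d(a_n,\cdot)+\big(A\varepsilon\rho_n-\tfrac12h_n^+\big)^+,\ d(a_n,\cdot)-4\rho_n\Big\}.$$

Then $(a_n,\Omega_n)$ is admissible, $\Omega_n\ge\omega_n$ on $S_n$, and $\Omega_n$ is $1$-Lipschitz for $d$. If $z\notin S_n$ is of type II and $b$ is a parent towards $a_n$, then $\Omega_n(z)\ge\Omega_n(b)+\varepsilon d(z,b)$. So (B3) gives

$$(a_n,\Omega_n|_{S_i})\in\mathcal B_i\qquad(n\le i\le N).\tag{3.4}$$

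**Lemma 4.** *Suppose that $n$ is good and that $n'\le N$ is the first index with $r(a_{n'})\le\sigma\rho_n/10$. Then $n'$ is good.*

**Proof.** We normalize $\rho_n=1$. If $\rho_{n'}\le\sigma/100$, then $d(a_{n'},S_{n'-1})\ge8\rho_{n'}$, and (P2) applies. So assume that $\rho_{n'}>\sigma/100$, and put

$$Y=\{a\in S_{n'}:r(a)\le\sigma\}.$$

It suffices to find $(p,\omega)\in\mathcal B_{n'}$ with $r(p)\le7$ and

$$\omega\le1000\varepsilon\ \text{ on }Y,\qquad\omega\le\max\{r/4,\ r-1/4\}\ \text{ on }S_{n'}\setminus Y.\tag{3.5}$$

Indeed, $\varepsilon^2d(p,a_{n'})\le\varepsilon$, while $\omega_{n'}\ge2500\varepsilon$ and $\omega_{n'}\ge r-\sigma/2$. Hence $(a_{n'},\omega_{n'})$ dominates such a barrier.

For $n\le m\le n'$ put $g_m=\min_Yh_m$. Lemma 2(3) gives $g_m\ge-2\varepsilon$. If $g_n\ge2A\varepsilon$, the barrier (3.4) satisfies (3.5). We therefore assume from now on that $g_n<2A\varepsilon$.

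**Claim 1.** *Let $n\le m<m^*\le n'$ and $g_m\le3A\varepsilon$. Choose $c^*\in S_{m^*}$ with $r(c^*)=\rho_{m^*}$. Then there are $y\in Y$, $y_1\in S_{m^*}$ and $p\in S_m$ such that*

$$d(y,p)\le6,\qquad d(y_1,p)\le6,\qquad d(y_1,c^*)\le3\sigma,$$

$$|y-p|\le g_m+10\varepsilon,\qquad|y_1-p|\le g_m-g_{m^*}+15\varepsilon.$$

*If $m^*=m+1$ and $\rho_m-\rho_{m^*}\ge10\sigma$, then also $|y_1-p|\le5\varepsilon$.*

Choose $y\in Y$ with $h_m(y)=g_m$, and $c\in S_m$ with $r(c)=\rho_m$. We descend from $y$ until we reach a node $p\in S_m$. From a node of type I we go to a minimizer in Lemma 2(2) for $h_m$. From a node of type II we go to a parent towards $c^*$ as long as we are outside $S_{m^*}$, and to a parent towards $c$ afterwards.

Let $y_1$ be the first node of the descent in $S_{m^*}$. Let $s_1,\ell_1$ and $s_2,\ell_2$ be the lengths before and after $y_1$, and put $s=s_1+s_2$ and $\ell=\ell_1+\ell_2$. By (3.3),

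$$d(y_1,c^*)\le\rho_{m^*}+\sigma+s_1-\ell_1,\qquad\rho_{m^*}\le r(y_1)\le\sigma+s_1+\ell_1,$$

$$0\le d(p,c)\le d(y_1,c^*)+2+s_2-\ell_2.$$

Hence $d(y_1,c^*)\le2\sigma+2s_1$ and $\ell\le4+s$.

By the choice of the steps, $g_m=h_m(y)\ge s-\varepsilon\ell$. It follows that

$$s\le\sigma/2,\qquad\ell\le5,\qquad s\le g_m+5\varepsilon.$$

Furthermore,

$$g_{m^*}\le h_{m^*}(y)\le|y-y_1|\le s_1+5\varepsilon,\qquad|y_1-p|\le s_2+5\varepsilon.$$

Together with (3.3), these estimates give the five displayed inequalities of the claim.

In the last case of the claim, $c^*=a_{m^*}$ and $d(c^*,S_m)\ge10\sigma$. Thus $y_1=c^*$, and the rest of the descent is a single step of length greater than $s$. This step starts at a node of type II, so $s_2=0$. Claim 1 is proved.

Taking $m=n$ in Claim 1 shows that $g_{m^*}\le g_n+15\varepsilon\le3A\varepsilon$ for every $m^*$. So Claim 1 applies to all $m<m^*$ in $[n,n']$.

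**Claim 2.** *Suppose in addition that $\rho_m\ge1/2$ and $\rho_m-\rho_{m^*}\ge10\sigma$. Then the barrier $(p,\omega)$ of Lemma 3 satisfies the second inequality in (3.5), and*

$$\omega\le\big(5|y_1-p|-g_{m^*}^+\big)^++60\varepsilon\qquad\text{on }Y.$$

Lemma 3, applied with $y$, gives

$$\omega\le21A\varepsilon+\max\{10\varepsilon r,\ r-\rho_m+2\sigma\}.\tag{3.6}$$

Since $21A\varepsilon<\sigma/8$, the second inequality in (3.5) follows.

Now let $a\in Y$. We descend from $a$, going from a node $z$ of type I to a maximizer in the formula for $T\omega(z)$, and from a node of type II to a parent towards $c^*$. We stop at the first node $q$ at which $s>\sigma$, or $\omega(q)=\beta_{p,2}(q)$, or $q\in S_{m^*}$. Here $s$ and $\ell$ refer to the new descent. At every stage,

$$\omega(a)\le\omega(q)-s+\varepsilon\ell,\qquad d(q,c^*)\le\rho_{m^*}+\sigma+s-\ell,\qquad r(q)\le\sigma+s+\ell.\tag{3.7}$$

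The middle inequality, used before the last step if $s>\sigma$, gives $\ell\le\rho_{m^*}+2\sigma\le2$.

If $s>\sigma$, then $r(q)\le\rho_{m^*}+3\sigma+s$. By (3.6) and (3.7),

$$\omega(a)\le21A\varepsilon+2\varepsilon+\max\{10\varepsilon(2+s)-s,\ -5\sigma\}<0,$$

which is impossible. So $s\le\sigma$.

If $\omega(q)=\beta_{p,2}(q)$, note that $|q-p|\le|q-a|+|a-y|+|y-p|<2$ and $d(q,p)\le9$. Hence $\omega(q)=4\varepsilon$ and $\omega(a)\le6\varepsilon$.

Otherwise $q\in S_{m^*}$. Then $r(q)\ge\rho_{m^*}$, and (3.7) yields $d(q,c^*)\le4\sigma$. Therefore $d(y_1,q)\le7\sigma\le\mu(y_1)$. Lemma 3, applied with $y_1$, gives $\omega(q)\le5|y_1-p|+55\varepsilon$. Finally,

$$s\ge|a-q|-2\varepsilon\ge h_{m^*}(a)-2\varepsilon\ge g_{m^*}-2\varepsilon,$$

and $s\ge0$. The first inequality in (3.7) now proves Claim 2.

It remains to choose $m$ and $m^*$. If some $m\in[n,n')$ satisfies $\rho_m\ge1/2$ and $\rho_m-\rho_{m+1}\ge10\sigma$, we take $m^*=m+1$. The two claims give $\omega\le85\varepsilon$ on $Y$.

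If there is no such $m$, put $m_0=n$ and let $m_{j+1}$ be the first index with $\rho_{m_{j+1}}\le\rho_{m_j}-10\sigma$. Then $\rho_{m_j}\ge1-20\sigma j\ge1/2$ for $j\le100$, and these indices lie in $[n,n']$.

Write $\gamma_j=g_{m_j}$. Either $5\gamma_j\le6\gamma_{j+1}$ for some $j<99$, or $\gamma_{99}\le(5/6)^{99}\,2A\varepsilon\le30\varepsilon$. Since $\gamma_{100}\ge-2\varepsilon$, in both cases some $j\le99$ satisfies

$$5\gamma_j-6\gamma_{j+1}\le162\varepsilon.$$

With $m=m_j$ and $m^*=m_{j+1}$, the claims give $\omega\le(162+75+60)\varepsilon$ on $Y$.

In either case (3.5) holds, and $r(p)\le\sigma+6\le7$. ∎

**Corollary 1.** *There is $(c,\omega)\in\mathcal B_N$ such that $\omega+\varepsilon^2r(c)\le r-\rho_N/2$ on $S_N$.*

**Proof.** Let $n$ be the largest good index. By Lemma 4, $\sigma\rho_n/10<\rho_N\le\rho_n$. The barrier (3.4) satisfies

$$\Omega_n+\varepsilon^2\rho_n\le\max\{(A+11)\varepsilon\rho_n+2\varepsilon r,\ r-2\rho_n\}\le r-\rho_N/2.\qquad∎$$

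### 3.4. Adding a node

**Lemma 5.** *Every point $u\in\mathbb U$ not yet used can be made the point of a node $a_{N+1}$, with the Basic assumption preserved.*

**Proof.** Define $z=a_{N+1}$ by (3.2), using a new coordinate $t_k$. By (3.1), the maximum in (3.2) does not exceed the minimum. Hence $|z-a|\le d(z,a)$ for $a\in S_N$. Also $z(0)=0$, so $z\in V_0$.

By changing $t_k$ in a signed evaluation $\phi$, we leave $\phi$ unchanged on $S_N$ and can give $\phi(z)$ any value in

$$I_\phi=\Big[\max_{S_N}\big(\phi-d(z,\cdot)\big),\ \min_{S_N}\big(\phi+d(z,\cdot)\big)\Big].$$

Call a member of $\mathcal B_{N+1}$ *inherited* if it dominates some $(c,T\omega)$ with $(c,\omega)\in\mathcal B_N$.

We first show that two inherited pairs are compatible. Let $(c_i',\omega_i')$ dominate $(c_i,T\omega_i)$ for $i=1,2$. Put $w_i=\omega_i+\varepsilon^2d(c_i,c_i')$ and $D=\varepsilon^2d(c_1',c_2')$. By (P1) there are $\phi$ and $\lambda\in\mathbb R$ with

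$$\phi+w_1\ge\lambda+D,\qquad\phi-w_2\le\lambda\qquad\text{on }S_N.$$

The interval $[\lambda+D-\omega_1'(z),\ \lambda+\omega_2'(z)]$ is nonempty by admissibility. It meets $I_\phi$ because $\omega_i'(z)\ge\max_{S_N}(w_i-d(z,\cdot))$. Choosing $\phi(z)$ in the intersection proves compatibility.

By Corollary 1, every admissible pair $(z,\omega')$ with $\omega'\ge d(z,\cdot)-\rho_N/2$ is inherited. This proves (P2).

In particular, $(z,d(z,\cdot))$ is compatible with any inherited pair $(c',\omega')$, by means of some $\phi$. Change $t_k$ so that $\phi(z)$ is the right endpoint of $I_\phi$. Then

$$\phi(z)-\phi(a')+\omega'(a')\ge\varepsilon^2d(z,c')\tag{3.8}$$

for all $a'\in S_N$. By admissibility, (3.8) also holds for $a'=z$. Since $\phi(a)+|z-a|\ge\phi(z)$, the pair $(z,|z-\cdot|)$ is compatible with $(c',\omega')$. It is also compatible with itself, and (P1) follows.

Finally, for $p\in S_N$ the pair $(p,\beta_{p,0})$ is inherited, by (B2). Inequality (3.8) for this pair, with $a'=p$, gives $|z-p|\ge\varepsilon^2d(z,p)$. This completes (3.1). ∎

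**Lemma 6.** *Every function $x\in V_0$ not yet used can be made the function of a node $a_{N+1}$, with the Basic assumption preserved.*

**Proof.** For $(c,\omega)\in\mathcal B_N$ put

$$\Theta(\omega)=\max_\phi\min_{a\in S_N}\big(\phi(x)-\phi(a)+\omega(a)\big),$$

the maximum being taken over the signed evaluations. Clearly $\Theta(\omega)\le\min_a(\omega(a)+|x-a|)$. By (P1), any two barriers satisfy

$$\Theta(\omega)+\Theta(\omega')\ge\varepsilon^2d(c,c').$$

If $\omega\ge\beta_{c,R}$, then evaluation at $0$ gives $\Theta(\omega)\ge2\varepsilon R$. A signed evaluation that norms $x-c$ gives $\Theta(\omega)\ge|x-c|-R$. Hence $\Theta(\omega)\ge\varepsilon|x-c|$.

Put $\ell_c=\varepsilon^{-2}\inf\{\Theta(\omega):(c,\omega)\in\mathcal B_N\}$. Using (B2), we obtain

$$\ell_c+\ell_{c'}\ge d(c,c'),\qquad\varepsilon^{-1}|x-c|\le\ell_c\le\varepsilon^{-2}|x-c|.$$

By (2.2) there is a node $z$ with function $x$ such that $d(z,b)=\min_c(\ell_c+d(c,b))$ for all $b\in S_N$.

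For a minimizing node $p$ we have $d(z,p)=\ell_p$, so $p$ is a parent towards $b$. We assign type II to $z$. Moreover,

$$\varepsilon^2d(z,b)\le|z-b|\le\varepsilon d(z,p)+d(p,b)\le d(z,b)-\tfrac12d(z,S_N).$$

This proves (3.1). It also proves (P2), since the pairs in question dominate $(z,|z-\cdot|)$.

For every $\phi$ we have $\phi(z)+T\omega(z)\ge\min_{S_N}(\phi+\omega)$, and likewise for $-\phi$. Hence the pairs $(c,T\omega)$ remain mutually compatible.

If $\phi$ attains $\Theta(\omega)$, then

$$\phi(z)-\phi(a')+T\omega(a')\ge\Theta(\omega)\ge\varepsilon^2d(z,c)\qquad(a'\in S_{N+1}).$$

So $(z,|z-\cdot|)$ is compatible with each $(c,T\omega)$, as well as with itself. This proves (P1). ∎

### 3.5. The proof of Proposition 1

Apply Lemmas 5 and 6 alternately along dense sequences in $\mathbb U$ and $V_0$. By (3.1) and completeness, $V\cong\mathbb U$. Theorem B and Lemma 1 give

$$C[0,1]\cong C(Q)\cong V\times\mathbb R\cong\mathbb U\times\mathbb R\cong\mathbb U.$$

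A second application of Lemma 1 finishes the proof. ∎

## 4. The proofs of Theorems 1 and 2

Let $K$ be the Cantor set and $W=C(K)$. We need finitely injective models of a cone over $W$ and of the half-space over $W$. Both come from surfaces through the following lemma.

**Lemma 7.** *Let $M$ be a complete separable metric space and let $h:M\to\mathbb R$ be continuous. Suppose that any finitely many balls $\overline{\mathbb B}(y_i,r_i)$ with $d(y_i,y_j)\le r_i+r_j$ have a common point at which $h$ takes a value depending only on the numbers $h(y_i)$ and $r_i$. Then*

$$\widehat M=\{F\in C(K,M):h\circ F\text{ is constant}\},$$

*with the supremum metric, is complete, separable and finitely injective.*

**Proof.** The set $\widehat M$ is closed in the complete separable space $C(K,M)$.

Let $F_i\in\widehat M$ satisfy $d(F_i,F_j)\le r_i+r_j$, and let $\theta>0$. Partition $K$ into clopen sets on which each $F_i$ oscillates by less than $\theta$. Apply the hypothesis at one point of each set. This gives a locally constant $F\in\widehat M$ with $d(F,F_i)\le r_i+\theta$.

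As in [1], add the ball $\overline{\mathbb B}(F,\theta)$ to the original family and repeat with $\theta/2$. The resulting Cauchy sequence converges to a common point of the original balls. ∎

### 4.1. The cone

Let $M_1$ consist of the functions $y:\mathbb Z\to[0,\infty)$ that vanish outside two consecutive integers, and put $h(y)=\max y$. Let $d(y,y')$ be the largest of $|y-y'|_\infty$ and the numbers

$$y(k)+y'(l),\qquad\text{where }|k-l|\ge2,\ y(k)>0,\ y'(l)>0.$$

This is the $\ell_\infty$ path metric of a chain of quadrants; compare [2].

To check the triangle inequality through $y''$, consider such $k,l$. If $y''(k)>0$, write

$$y(k)+y'(l)=\big(y(k)-y''(k)\big)+\big(y''(k)+y'(l)\big).$$

The case $y''(l)>0$ is symmetric. If $y''(k)=y''(l)=0$, the supremum norm bounds suffice. Also $|y-y'|_\infty\le d(y,y')\le2|y-y'|_\infty$, so $M_1$ is complete and separable.

Suppose that $d(y_i,y_j)\le r_i+r_j$, and put $y=\max_i(y_i-r_i)^+$. The definition of $d$ shows that $y$ cannot be positive at two integers with $|k-l|\ge2$, so $y\in M_1$. It also shows that $d(y,y_j)\le r_j$ for every $j$. Since $h(y)=\max_i(h(y_i)-r_i)^+$, Lemma 7 applies. Put $\mathcal C=\widehat{M_1}$.

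Every nonzero element of $M_1$ can be written uniquely as $se_\theta$, where $s>0$, $\theta\in\mathbb R$ and

$$e_\theta(k)=\min\{1,\ 2(1-|\theta-k|)^+\}.$$

The distance $|e_\theta-e_{\theta'}|_\infty$ is comparable to $\min\{|\theta-\theta'|,1\}$. Thus $\mathcal C$ consists of a vertex $o$ and the points $(s,w)\in(0,\infty)\times W$, and

$$d((s,w),o)=s,\qquad d((s,w),(s',w'))\asymp|s-s'|+\min\{s,s'\}\min\{|w-w'|,1\}.\tag{4.1}$$

Here $\asymp$ denotes comparability with absolute constants.

### 4.2. The half-space

Divide the $(v,h)$-plane into the cells $[k3^n,(k+1)3^n]\times[n-1,n]$, where $k,n\in\mathbb Z$. The coordinate

$$\xi=\big(1+2(n-h)\big)\big(3^{-n}v-k-\tfrac12\big)$$

identifies each cell with the trapezoid $\{n-1\le h\le n,\ |\xi|\le\frac12+n-h\}$. We give the trapezoid the metric of the norm $\max\{|\xi|,|h|\}$. These metrics agree along common edges.

Let $M_2$ be the resulting length space. Its length element is comparable to $|dh|+3^{-h}|dv|$, so it is complete, locally compact and geodesic.

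The diagonal rays cut $\ell_\infty^2$ into four quadrants of $\ell_1^2$. Horizontal edges of the trapezoids are glued to horizontal edges, and diagonal edges to diagonal edges. A vertex of the tiling is surrounded by $3+3+1+1$ or $3+3+4$ half-quadrants, that is, by four or five quadrants. All other points are locally flat. By Theorem C, $M_2$ is finitely injective.

We now verify the hypothesis of Lemma 7 for the height $h$, which is $1$-Lipschitz. Let balls $\overline{\mathbb B}(y_i,r_i)$ be given with $d(y_i,y_j)\le r_i+r_j$, and put $h^*=\min_i(h(y_i)+r_i)$.

The lines $v=\text{const}$ have unit speed when parametrized by $h$. Every point $(v,n-1)$ with $|v|\le3^{n-1}$ is at distance $1$ from $\zeta=(0,n)$. Hence $d(y_i,\zeta)=n-h(y_i)$ for all $i$ when $n$ is large.

We may therefore add $\overline{\mathbb B}(\zeta,n-h^*)$ to the family. A common point of the enlarged family has height exactly $h^*$, as required.

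Thus $\mathcal H=\widehat{M_2}$ is complete, separable and finitely injective, and hence geodesic. As a set it is $W\times\mathbb R$. Near each point $(v,h)$,

$$d((v,h),(v',h'))\asymp|h-h'|+3^{-h}|v-v'|.\tag{4.2}$$

### 4.3. The proof of Theorem 1

Put $E=C[0,1]$. By Theorem B and Proposition 1,

$$Z:=W\times\mathcal C\cong E\qquad\text{and}\qquad\mathcal H\times W\cong E.$$

Consider the proper open subset $D=W\times(\mathcal C\setminus\{o\})$ of $Z$. It is rectifiably connected, and $d_D(v,s,w)=s$.

Write $s=3^h$. By (4.1), the quasihyperbolic length element of $D$ is comparable to

$$\frac{|dv|+|ds|+s\,|dw|}{s}\asymp3^{-h}|dv|+|dh|+|dw|.$$

By (4.2), the same is true of the length element of $\mathcal H\times W$. Both $k_D$ and the metric of $\mathcal H\times W$ are infima of lengths of curves. Consequently

$$(D,k_D)\cong\mathcal H\times W\cong E.$$

Let $G$ be the image of $D$ under a bilipschitz homeomorphism $Z\to E$. Then $G$ is a proper subdomain of $E$, and $(G,k_G)\cong(D,k_D)\cong E$. ∎

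### 4.4. The proof of Theorem 2

Let $\Phi:(G,k_G)\to E$ be an $L$-bilipschitz homeomorphism. The map $g(x)=|x|x$ is a homeomorphism of $E$, and

$$\tfrac14(|x|+|y|)|x-y|\le|g(x)-g(y)|\le(|x|+|y|)|x-y|.\tag{4.3}$$

The upper bound is immediate. For the lower bound, if $|x|\ge|y|$, then

$$|x||x-y|\le|g(x)-g(y)|+|x|^2-|y|^2\le2|g(x)-g(y)|.$$

If $|x-a|\le t|x-b|$, then $|x|+|a|\le(2+t)(|x|+|b|)$. So (4.3) shows that $g$ is QS with control function $4t(2+t)$. It also shows that $g$ is not uniformly continuous.

Hence $f=\Phi^{-1}\circ g\circ\Phi$ is QS in $k_G$ but not uniformly continuous in $k_G$. In particular, it is not FQC. This proves (1).

For $\lambda>0$ put $f_\lambda(x)=\Phi^{-1}(\lambda\Phi(x))$. This map is QS in $k_G$ with control function $L^4t$, and

$$k_G(f_\lambda x,f_\lambda y)\ge\lambda L^{-2}k_G(x,y).$$

For a given $\varphi$, it fails to be $\varphi$-FQC when $\lambda$ is large. This proves (2). ∎

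## 5. The proof of Theorem 3

Write $k'=k_{G'}$ and denote images under $f$ by primes. Fix $x\in G$ and put $s=d_G(x)/10$. By Auerbach's lemma there are unit vectors $e_1,e_2$ with $|t_1e_1+t_2e_2|\ge\max\{|t_1|,|t_2|\}$.

Let $a=x-se_1$ and $b=x+se_1$. Let $\alpha_\pm$ be the broken lines from $a$ to $b$ through $x\pm se_2$. We shall bound $R=k'(a',b')$ in terms of $\eta$ and $\delta$.

For $p\in\alpha_+$ and $q\in\alpha_-$ we have $\min\{|p-a|,|p-b|\}\le2|p-q|$. By (2.1) and quasisymmetry,

$$\min\{k'(p',a'),k'(p',b')\}\le\eta(8)\,k'(p',q').\tag{5.1}$$

Put $\theta=1/(80\max\{\eta(8),1\})$. Again by (2.1) and quasisymmetry, there is $N=N(\eta)$ such that each $\alpha_\pm$ carries a chain $a=p_0,\dots,p_N=b$ with $k'(p_i',p_{i+1}')\le\theta R$.

Suppose that $\theta R>N\delta$. Along each chain, the function $\psi(p)=(p'|b')_{a'}$ goes from $0$ to $R$, changing by at most $\theta R$ at each step. Consider its passage from $R/2+\theta R$ to $R/2+2\theta R$. There are consecutive points $p,\tilde p$ with

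$$R/2\le\psi(p)\le R/2+2\theta R,\qquad\psi(\tilde p)>\psi(p)+\delta.$$

Hyperbolicity gives $(p'|\tilde p')_{a'}\le\psi(p)+\delta$. Hence

$$R/2\le k'(a',p')\le R/2+4\theta R.$$

Take such points $p\in\alpha_+$ and $q\in\alpha_-$. Then $(p'|q')_{a'}\ge R/2-\delta$, and so

$$k'(p',q')\le8\theta R+2\delta<10\theta R.$$

The left side of (5.1) is at least $R/4$, while its right side is less than $R/8$. This contradiction proves that $R\le N\delta/\theta$.

By quasisymmetry and (2.1), there is now $q_0=q_0(\eta,\delta)\in(0,1/10)$ such that $k'(x',y')\le1/20$ whenever $|x-y|<q_0d_G(x)$. Applying (2.1) in both domains, we see that $f$ is QS on $\mathbb B(x,q_0d_G(x))$ with control function $4\eta(4t)$.

The same argument applies to $f^{-1}$, and Theorem A completes the proof. ∎
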